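\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cl}{\mathrm{cl}}

\title{The non-archimedean definable Chow theorem\\ via linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Oswal says that a closed rigid analytic subset of an algebraic variety is algebraic as soon as it is definable in a tame structure. We give a short proof, which needs no dimension theory of definable sets and no countability assumption on the ground field. It shows that a closed analytic subset of affine space is algebraic whenever each of its affine linear sections has finitely many isolated points.
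\end{abstract}

\section{Introduction}

Chow's theorem fails on varieties that are not proper, but it can be restored by a tameness hypothesis. Over $\mathbb{C}$, Peterzil and Starchenko \cite{PS} showed that definability in an o-minimal structure is such a hypothesis. Oswal \cite{Osw} introduced \emph{tame structures} on non-archimedean fields, modelled on the rigid subanalytic sets of Lipshitz and Robinson, and proved the corresponding statement for them. The purpose of this paper is to give a simpler proof of his theorem.

Throughout, $K$ is an algebraically closed field of any characteristic, complete for a non-trivial non-archimedean absolute value.

\begin{theorem*}[The non-archimedean definable Chow theorem, Corollary \ref{chow}]
Let $V$ be a reduced scheme of finite type over $K$. Every closed analytic subset of $V^\an$ that is definable in a tame structure is algebraic.
\end{theorem*}

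The proof in \cite{Osw}, where $K$ is also assumed second countable, adapts a complex argument that Oswal learned from lectures of Bakker. It first develops the dimension theory of definable sets, up to the Theorem of the Boundary, and proves a definable Liouville theorem on arbitrary reduced varieties. It then proceeds by induction, using Berkovich spaces to show that a projection is finite, and algebraizing the \'etale locus of that projection. We know of no other proof in the literature.

None of these steps is needed here. We use definability once, to see that a countable definable set is finite. This reduces the theorem to a statement of analytic geometry.

\begin{theorem*}[Algebraicity from linear sections, Theorem \ref{criterion}]
Let $X\subseteq K^n$ be a closed analytic subset. If $X\cap L$ has finitely many isolated points for every affine subspace $L\subseteq K^n$, then $X$ is algebraic.
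\end{theorem*}

The main point is to apply Baire's theorem to the space of linear sections. Meeting a manifold transversally somewhere outside a given ball is an open condition on $L$, and no $L$ satisfies it for all balls. So for some ball it fails on a non-empty open set of subspaces $L$, and this confines the manifold to a cone at infinity. The coefficients of a minimal polynomial then have polynomial growth, and they give equations for $X$. We quote only foundational facts on affinoid algebras and irreducible components, and no algebraization or extension theorem.

The last part of this argument is classical over $\mathbb{C}$. It is Rudin's criterion \cite{Rud}, and we follow its usual proof by symmetric functions and Cauchy estimates (see \cite[\S\S 4, 7]{Chi}). Symmetric functions on the fibres of a projection also appear in \cite{Osw}, as do other uses of Baire's theorem and the finiteness of discrete definable subsets of $K$. Linear sections of complex analytic sets have long been studied and used to test algebraicity (see for instance \cite{Two,Aup}), and we claim no novelty for the complex form of Theorem \ref{criterion}. Short proofs of the theorem of Peterzil and Starchenko were given by Brosnan \cite{Bro}, from Stoll's theorem and a volume estimate for definable sets, and by Sampaio \cite{Sam}, from Rudin's criterion and a bound on the dimension of their tangent cones at infinity. A different non-archimedean algebraicity criterion, in terms of tropicalizations, is due to Mikami \cite{Mik}.

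\subsection*{Outline of the paper}

Section \ref{sec:background} recalls the rigid geometry that we use. Section \ref{sec:tame} derives the finiteness of isolated points from tameness. Section \ref{sec:proof} proves the two theorems above.

\section{Rigid analytic sets}\label{sec:background}

\subsection*{Notations and conventions}

Let $R$ be the valuation ring of $K$, and fix $\varpi\in K$ with $0<|\varpi|<1$. We identify the points of $\mathbb{A}^{n,\an}_K$ with $K^n$ and put $\|z\|=\max_i|z_i|$. For $r\in|K^\times|$, let $\B^n(r)$ be the affinoid ball $\|z\|\le r$. Unless qualified, the words \emph{open}, \emph{dense} and \emph{isolated}, and the closure $\cl$, refer to the metric topology.

A \emph{closed analytic subset} is the zero locus of a coherent ideal sheaf, and it carries its reduced structure. A set $M\subseteq K^n$ is a \emph{$d$-manifold} if, near each of its points, it is the zero set of $n-d$ convergent power series with linearly independent differentials. The inverse and implicit function theorems hold for convergent power series over $K$ \cite[Part II, Chapters II--III]{Ser}. In particular, a $d$-manifold is locally parametrized by open subsets of $K^d$.

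\subsection{Affinoid algebras}

We shall use the following facts from \cite{BGR}.
\begin{itemize}
\item[(A1)] The algebra $\Ok(\B^d(r))$ is a Noetherian factorial domain of dimension $d$, and its maximal ideals are the points of the ball. The supremum of $|\sum a_\nu x^\nu|$ on the ball is $\max_\nu|a_\nu|r^{|\nu|}$ (\S\S 5.1.4, 5.2.6, 6.1.2, 7.1.1).
\item[(A2)] If an element $u$ of an affinoid algebra has supremum norm less than $1$, then $u^N\to0$ as $N\to\infty$ (\S 6.2.3).
\item[(A3)] For a map $T\to T'$ of affinoid algebras and a finite $T$-module $A$, one has $A\mathbin{\widehat\otimes}_TT'=A\otimes_TT'$ (\S 3.7.3).
\end{itemize}

\subsection{Generic smoothness}

Let $X\subseteq K^n$ be a closed analytic subset, and let $X_d$ be the union of its $d$-dimensional irreducible components. By \cite[\S 2.2]{Con}, we have $X=X_0\cup\dots\cup X_n$, and each $X_d$ is a closed analytic subset, empty or of pure dimension $d$. Its intersection with $\B^n(r)$ is the union of the finitely many $d$-dimensional irreducible components of the affinoid $X\cap\B^n(r)$.

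Let $M_d$ be the set of points of $X$ near which $X$ is a $d$-manifold. It is open in $X$, and $M_0$ is the set of isolated points of $X$. The next lemma is standard.

\begin{lemma}\label{smooth}
We have $X_d\subseteq\cl(M_d)$ for every $d$. The set $M_0$ is countable.
\end{lemma}

\begin{proof}
Let $Y$ be a $d$-dimensional irreducible component of $X\cap\B^n(r)$. Affinoid algebras are excellent \cite[\S 1.1]{Con}, so the regular locus of a reduced affinoid is Zariski open and Zariski dense. Hence there is a non-zero $h\in\Ok(Y)$ such that $\Ok_{X,z}$ is regular of dimension $d$ whenever $z\in Y$ and $h(z)\neq0$. At such a point the ideal of $X$ is generated by $n-d$ members of a regular system of parameters of $K^n$, so $z\in M_d$. These points are dense in $Y$. Indeed, by flatness $h$ is a non-zerodivisor in every $\Ok_{Y,y}$, so it cannot vanish identically near $y$.

If $z\in X_d$ is isolated in $X$, it follows that $z\in M_d$, which forces $d=0$. Thus $M_0\subseteq X_0$, and $X_0$ has finitely many points in each ball.
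\end{proof}

\section{Tame structures}\label{sec:tame}

We recall the definitions of \cite[\S 3.1]{Osw}. Put $\Gamma=|K|$. A \emph{tame structure} is a family of subsets of the spaces $R^m\times\Gamma^n$, called \emph{definable}, which is closed under the first-order operations and contains the graphs of addition, multiplication and $|\cdot|$. Its subsets of $\Gamma$ must be the finite unions of points and intervals. Its subsets of $R$ must be the Boolean combinations of open or closed disks, where points count as disks of radius zero.

A subset of $K^n$ is definable if its preimage in $R^n$ under each of the $2^n$ charts $(\alpha_1,\dots,\alpha_n)\mapsto(\alpha_1^{\pm1},\dots,\alpha_n^{\pm1})$ is definable. These sets are again closed under the first-order operations, and they include $R$ and all algebraic sets. For a reduced scheme $V$ of finite type over $K$, a set $X\subseteq V(K)$ is definable if $V$ has a finite affine open cover $(V_i)$, with closed embeddings $V_i\subseteq\mathbb{A}^{n_i}_K$, such that each $X\cap V_i(K)$ is definable in $K^{n_i}$.

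\begin{lemma}\label{finite}
A definable closed analytic subset $X\subseteq K^n$ has finitely many isolated points.
\end{lemma}

\begin{proof}
Disks of positive radius are open and closed, so a Boolean combination of disks differs from an open set by finitely many points. Non-empty open subsets of $K$ are uncountable. Hence a countable definable subset of $R$ is finite. Using the two charts and the coordinate projections, we get the same statement in $K$ and then in $K^n$.

The set of isolated points of $X$ is countable by Lemma \ref{smooth}. It is also definable, since it consists of those $z$ for which $X\cap(z+tR^n)=\{z\}$ for some $t\neq0$.
\end{proof}

\section{The definable Chow theorem}\label{sec:proof}

In this section we prove the following criterion and deduce Oswal's theorem from it.

\begin{theorem}\label{criterion}
Let $X\subseteq K^n$ be a closed analytic subset. If $X\cap L$ has finitely many isolated points for every affine subspace $L\subseteq K^n$, then $X$ is the zero set of finitely many polynomials.
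\end{theorem}

The proof treats each $X_d$ separately, in two steps.
\begin{description}
\item[Step 1:] We find an affine map $\lambda:K^n\to K^d$ and a constant $C$ such that
\begin{equation}\label{cone}
\|z\|\le C\max(1,\|\lambda(z)\|)
\end{equation}
on $M_d$, and hence on $X_d$ (Proposition \ref{baire}).
\item[Step 2:] We show that a closed analytic subset of pure dimension $d$ satisfying \eqref{cone} is algebraic (Proposition \ref{rudin}).
\end{description}

\subsection{Finding a projection}

Let $M\subseteq K^n$ be a $d$-manifold with $d\geq1$. We call $z\in M$ a \emph{simple zero} of an affine map $\lambda:K^n\to K^d$ if $\lambda(z)=0$ and the linear part $D\lambda$ maps the tangent space $T_zM$ isomorphically onto $K^d$. By the inverse function theorem, a simple zero is isolated in $M\cap\lambda^{-1}(0)$.

\begin{proposition}\label{baire}
Suppose that every affine map $K^n\to K^d$ has only finitely many simple zeros on $M$. Then there are $\lambda$ and $C$ such that \eqref{cone} holds for all $z\in M$.
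\end{proposition}

\begin{proof}
Let $E\cong K^{d(n+1)}$ be the space of affine maps $K^n\to K^d$, normed by the largest absolute value of a coefficient. For each integer $m\ge1$, put
\[
U_m=\{\mu\in E:\ \mu\text{ has a simple zero }z\in M\text{ with }\|z\|>m\}.
\]
By the implicit function theorem, a simple zero persists and moves continuously when $\mu$ is perturbed, so $U_m$ is open. By hypothesis $\bigcap_mU_m=\varnothing$. Since $E$ is complete, Baire's theorem shows that some $U_m$ is not dense. Fix such an $m$, and a ball $W=\{\mu:\|\mu-\lambda\|<\epsilon\}$ disjoint from $U_m$.

We claim that no $\mu\in W$ has any zero $z\in M$ with $\|z\|>m$. Given such a zero, choose $\eta\in E$ with a simple zero at $z$. The determinant of $D\mu+tD\eta:T_zM\to K^d$ is a polynomial in $t$ whose coefficient of $t^d$ is non-zero. So $z$ is a simple zero of $\mu+t\eta$ for all small $t\ne0$. Then $\mu+t\eta\in W\cap U_m$, a contradiction.

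Now let $z\in M$ with $\|z\|>m$, and choose $i$ with $|z_i|=\|z\|$. The affine map
\[
\mu(w)=\lambda(w)-\frac{w_i}{z_i}\,\lambda(z)
\]
vanishes at $z$, so it is not in $W$. Therefore
\[
\|\lambda(z)\|/\|z\|=\|\mu-\lambda\|\ge\epsilon,
\]
and \eqref{cone} holds on $M$ with $C=\max(m,\epsilon^{-1})$.
\end{proof}

\subsection{A non-archimedean Rudin criterion}

In this subsection $X\subseteq K^n$ is a non-empty closed analytic subset of pure dimension $d$, and $\lambda:K^n\to K^d$ is an affine map such that \eqref{cone} holds on $X$. Put
\[
X(r)=\{z\in X:\|\lambda(z)\|\le r\},\qquad T_r=\Ok(\B^d(r)),\qquad F_r=\operatorname{Frac}(T_r).
\]
We only consider radii $r\geq1$ in $|K^\times|$ that are large enough for $X(r)$ to be non-empty.

Choose $c\in K$ with $|c|>Cr$. By \eqref{cone}, $X(r)$ is the Weierstrass domain $\|\lambda\|\le r$ in the affinoid $X\cap\B^n(|c|)$. So $A_r=\Ok_X(X(r))$ is a reduced affinoid algebra. It is a $T_r$-algebra through $\lambda$, and there is a surjection
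\begin{equation}\label{presentation}
T_r\langle\zeta_1,\dots,\zeta_n\rangle\longrightarrow A_r,\qquad \zeta_i\longmapsto u_i:=z_i/c.
\end{equation}

\begin{lemma}\label{module}
The $T_r$-module $A_r$ is finite and torsion-free. For $s\ge r$ we have $A_r=A_s\otimes_{T_s}T_r$.
\end{lemma}

\begin{proof}
Let $T_r^\circ$ be the closed unit ball of $T_r$, and let $A^+$ be the image of $T_r^\circ\langle\zeta\rangle$ under \eqref{presentation}. It is a bounded open subring of $A_r$, and $A_r=A^+[1/\varpi]$. Each $u_i$ has supremum norm at most $Cr/|c|<1$. By (A2), there is an $N$ with $u_i^N\in\varpi A^+$ for all $i$. Hence
\[
A^+=Q+\varpi A^+,
\]
where $Q$ is the $T_r^\circ$-span of the finitely many monomials $u^\nu$ with all $\nu_i<N$. Iterating, we write any element of $A^+$ as $\sum_{k\geq0}\varpi^kq_k$ with $q_k\in Q$. The coefficients of each $u^\nu$ can be summed in the complete ring $T_r^\circ$. Thus $A^+=Q$, and $A_r$ is finite over $T_r$.

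For a minimal prime $\mathfrak p$ of $A_r$, the ring $A_r/\mathfrak p$ has dimension $d$ and is finite over the $d$-dimensional domain $T_r$. So $T_r\to A_r/\mathfrak p$ is injective. The reduced ring $A_r$ embeds in the product of the domains $A_r/\mathfrak p$, and is therefore torsion-free.

The last assertion follows from (A3), as $X(r)=X(s)\times_{\B^d(s)}\B^d(r)$.
\end{proof}

\begin{proposition}\label{rudin}
A closed analytic subset $X\subseteq K^n$ of pure dimension $d$ that satisfies \eqref{cone} for an affine map $\lambda:K^n\to K^d$ is algebraic.
\end{proposition}

\begin{proof}
Fix a linear form $g$ on $K^n$. Let $P_r\in F_r[Z]$ be the monic minimal polynomial of $g$ in the finite-dimensional $F_r$-algebra $A_r\otimes_{T_r}F_r$. Since $g$ is integral over the factorial ring $T_r$, Gauss's lemma gives $P_r\in T_r[Z]$. Since $A_r$ is torsion-free, $P_r(g)=0$ in $A_r$. We obtain a finite homomorphism
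\[
T_r[Z]/(P_r)\longrightarrow A_r,\qquad Z\longmapsto g,
\]
which is injective by the minimality of $P_r$. By lying over, it induces a surjection on maximal ideals. In other words, for $a\in\B^d(r)$,
\begin{equation}\label{roots}
\{b\in K:P_r(a,b)=0\}=g\bigl(X\cap\lambda^{-1}(a)\bigr).
\end{equation}

For $s\ge r$, Lemma \ref{module} gives $A_r\otimes_{T_r}F_r=(A_s\otimes_{T_s}F_s)\otimes_{F_s}F_r$. A minimal polynomial is unchanged by extension of the ground field, so $P_r=P_s$. Thus all the $P_r$ equal a single polynomial
\[
P(x,Z)=Z^e+c_1(x)Z^{e-1}+\dots+c_e(x),
\]
whose coefficients $c_j=\sum_\nu c_{j,\nu}x^\nu$ converge on all of $K^d$.

By \eqref{cone} and \eqref{roots}, the roots of $P(a,Z)$ have absolute value at most $C'r$ when $\|a\|\le r$, with $C'$ independent of $r$. Up to sign, $c_j(a)$ is the $j$-th elementary symmetric function of these roots, counted with multiplicity. So (A1) gives
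\[
|c_{j,\nu}|\,r^{|\nu|}\le(C'r)^j.
\]
Letting $r\to\infty$, we find that $c_{j,\nu}=0$ for $|\nu|>j$. Hence
\[
f_g(w):=P(\lambda(w),g(w))
\]
is a polynomial on $K^n$, and it vanishes on $X$ by \eqref{roots}.

Finally, let $w\notin X$. The fibre $X\cap\lambda^{-1}(\lambda(w))$ is finite by Lemma \ref{module}. As $K$ is infinite, we can choose $g$ with $g(w)\ne g(z)$ for every $z$ in this fibre. Then $f_g(w)\ne0$ by \eqref{roots}. So $X$ is the common zero set of the polynomials $f_g$, and finitely many of them suffice by Hilbert's basis theorem.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{criterion}]
It suffices to show that each $X_d$ is algebraic. Taking $L=K^n$ shows that $M_0$ is finite, and hence so is $X_0\subseteq\cl(M_0)$.

Let $d\ge1$, and let $\mu:K^n\to K^d$ be an affine map. Since $M_d$ is open in $X$, the simple zeros of $\mu$ on $M_d$ are isolated points of $X\cap\mu^{-1}(0)$, so they are finite in number. Proposition \ref{baire} now gives an inequality \eqref{cone} on $M_d$. By continuity and Lemma \ref{smooth} it holds on $X_d$, which is then algebraic by Proposition \ref{rudin}.
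\end{proof}

\begin{corollary}[The non-archimedean definable Chow theorem]\label{chow}
Let $V$ be a reduced scheme of finite type over $K$, and let $X\subseteq V^\an$ be a closed analytic subset that is definable in a tame structure. Then $X=Y^\an$ for a reduced closed subscheme $Y\subseteq V$.
\end{corollary}

\begin{proof}
Suppose first that $V=\mathbb{A}^n_K$. For every affine subspace $L$, the set $X\cap L$ is closed analytic and definable, so it has finitely many isolated points by Lemma \ref{finite}. By Theorem \ref{criterion}, $X$ is Zariski closed.

In general, take an affine cover $(V_i)$ and embeddings $V_i\subseteq\mathbb{A}_K^{n_i}$ as in Section \ref{sec:tame}. Each $X\cap V_i(K)$ is a definable closed analytic subset of $K^{n_i}$, and so is Zariski closed. Hence $X=Y(K)$ for a reduced closed subscheme $Y\subseteq V$. The space $Y^\an$ is reduced \cite[\S 5.1]{Con}, so it equals $X$ as a rigid space.
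\end{proof}

\begin{remark}
Tameness entered only through Lemma \ref{finite}. The corollary therefore holds for every first-order expansion of the valued field $K$ in which each countable definable subset of $K$ is finite, definability being understood with parameters.
\end{remark}

\end{document}
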